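\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=31mm]{geometry}
\renewcommand{\baselinestretch}{1.1}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\tc}{\pi_{\textup{ch}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Nonrepetitive Colouring via an Extremal Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A colouring of the vertices of a graph is \emph{nonrepetitive} if the colours along a path never form a block followed by a copy of itself. Dujmovi\'c, Joret, Kozik and Wood used entropy compression to show that graphs with maximum degree $\Delta$ can be nonrepetitively coloured from arbitrary lists of size $(1+o(1))\Delta^2$. Rosenfeld later gave a much simpler proof by inductive counting. We simplify the proof further by removing the induction and the auxiliary statement that it establishes: one inequality, applied to a single extremal set of vertices, gives the theorem together with its lower order terms. The same idea shows that subcubic graphs are nonrepetitively $14$-choosable, and gives a short proof that sufficiently subdivided graphs are nonrepetitively $5$-choosable.
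\end{abstract}

\section{Introduction}

Suppose that the vertices of a graph\footnote{Graphs are finite and simple, $G[S]$ is the subgraph of $G$ induced by $S$, and logarithms have base $2$.} $G$ are coloured. A path $v_1,\dots,v_{2k}$ is \emph{repetitively coloured} if $v_i$ and $v_{k+i}$ have the same colour whenever $1\leq i\leq k$. The colouring is \emph{nonrepetitive} if $G$ has no such path. The subject goes back to Thue~\cite{Thue}, who showed that three colours are enough when $G$ is a path. Wood~\cite{Wood} surveys the subsequent literature.

This paper is about the list version, in which each vertex $v$ must take its colour from a prescribed set $L(v)$. If a nonrepetitive colouring exists whenever all the lists have size $\ell$, then $G$ is \emph{nonrepetitively $\ell$-choosable}. The least such $\ell$ is denoted by $\tc(G)$. We give a short proof of the main theorem of Dujmovi\'c, Joret, Kozik and Wood~\cite{DJKW}, on graphs of bounded degree, and then apply the same idea to their theorem on subdivisions. The proofs rely on no outside results.

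\subsection{Bounded Degree}

Alon, Grytczuk, Ha{\l}uszczak and Riordan~\cite{AGHR} showed, by means of the Lov\'asz Local Lemma, that $\mathcal{O}(\Delta^2)$ colours suffice for graphs with maximum degree $\Delta$. They also showed that $\Omega(\Delta^2/\log\Delta)$ colours may be needed. The constant in the upper bound was lowered several times \cite{Grytczuk,HJ,KSX} before it reached~$1$.

\begin{theorem}[\cite{DJKW}]
\label{thm:main}
If $G$ has maximum degree $\Delta\geq2$, then
$$\tc(G)\leq\left\lceil\left(1+\frac{1}{\Delta^{1/3}-1}+\frac{1}{\Delta^{1/3}}\right)\Delta^2\right\rceil=(1+o(1))\Delta^2\enspace.$$
\end{theorem}

The original proof builds on the entropy-compression arguments of \cite{MT,GKM}. It encodes the runs of a colouring algorithm and counts the encodings with generating functions. Gon\c{c}alves, Montassier and Pinlou~\cite{GMP} streamlined this approach, and Bernshteyn~\cite{Bernshteyn} derived the theorem from his Local Cut Lemma.

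The simplest earlier proof that we know, and the closest to ours, is that of Rosenfeld~\cite{Rosenfeld}; see \cite{WW,Wood} for refined versions. It proves a stronger statement: for a suitable $\beta$, deleting any vertex from any induced subgraph divides the number of nonrepetitive colourings by at least $\beta$. This is done by induction. Each step starts from a counting inequality, and bounds each of its terms by applying the induction hypothesis repeatedly along a chain of vertex deletions.

We keep Rosenfeld's inequality, which is \eqref{eq:count} below, and the usual count of the paths through a vertex. Our contribution is to show that the rest can be dropped: there is no stronger statement, no induction and no chain of deletions. We choose a set $S$ of vertices that maximises the number of nonrepetitive colourings of $G[S]$ divided by $\beta^{|S|}$. All the comparisons that the induction was there to supply then hold by definition, and one use of the inequality shows that $S=V(G)$. Extremal choices of a similar kind are familiar elsewhere, for example in passing to a spread subfamily in work on sunflowers~\cite{ALWZ}. We have not seen one used for this problem.

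\subsection{Subdivisions}

A \emph{subdivision} of a graph $H$ is formed by inserting new vertices of degree $2$, called \emph{division vertices}, into the edges of $H$. Pezarski and Zmarz~\cite{PZ} showed that three colours suffice for a suitable subdivision of any graph; see \cite[Section~6]{Wood} for related and later results. For lists, we prove the following.

\begin{theorem}
\label{thm:sub}
Let $H$ be a graph, and put $g(u):=\lceil200\log(\deg(u)+1)\rceil$ for $u\in V(H)$. If $G$ is a subdivision of $H$ with at least $g(u)+g(u')$ division vertices on each edge $uu'$, then $\tc(G)\leq5$.
\end{theorem}

This implies the other theorem proved by entropy compression in \cite{DJKW}, where the constant is $10^5$ rather than $200$. Its proof, in Section~\ref{sec:sub}, plays no part in the proof of Theorem~\ref{thm:main}.

\section{Bounded Degree Proof}
\label{sec:degree}

We prove Theorem~\ref{thm:main} with a free parameter.

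\begin{theorem}
\label{thm:eps}
If $G$ has maximum degree $\Delta\geq2$ and $0<\eps<1$, then
$$\tc(G)\leq\left\lceil\frac{(\Delta-1)^2}{1-\eps}+\frac{\Delta}{\eps^2}\right\rceil\enspace.$$
\end{theorem}

\begin{proof}
Let $\beta:=(\Delta-1)^2/(1-\eps)$, and fix lists of size $\ell\geq\beta+\Delta/\eps^2$. For $S\subseteq V(G)$, let $C(S)$ be the number of nonrepetitive colourings of $G[S]$ from these lists. Choose $S$ to maximise
$$C(S)/\beta^{|S|}\enspace.$$
Since $C(\varnothing)=1$, we have $C(S)>0$. So we are done unless there is a vertex $v\notin S$.

Consider the paths $P$ of even order through $v$ in $G[S\cup\{v\}]$. Orient each one so that its first half, $A_P$, contains $v$. The nonrepetitive colourings of $G[S]$ have $\ell\,C(S)$ extensions to $v$ in total. Each extension either is nonrepetitive or colours some $P$ repetitively. In the latter case it is determined by its restriction to $S\setminus A_P$, since $A_P$ copies the other half of $P$. This restriction is nonrepetitive, so
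\begin{equation}
\label{eq:count}
\ell\,C(S)\leq C(S\cup\{v\})+\sum_P C(S\setminus A_P)\enspace.
\end{equation}

Say $P$ has \emph{type} $(i,j)$ if $A_P$ has $i$ vertices before $v$ and $j$ vertices after $v$. Such a path has $2(i+j)+1$ edges. Growing it outwards from $v$ shows that at most $\Delta(\Delta-1)^{2(i+j)}$ paths have this type. By the choice of $S$, we have $C(S\cup\{v\})\leq\beta\,C(S)$ and $C(S\setminus A_P)\leq\beta^{-i-j}C(S)$. Dividing \eqref{eq:count} by $C(S)$ gives
$$\ell<\beta+\Delta\sum_{i,j\geq0}(1-\eps)^{i+j}=\beta+\frac{\Delta}{\eps^2}\enspace,$$
where the inequality is strict because only finitely many types occur. This contradicts the choice of $\ell$.
\end{proof}

Theorem~\ref{thm:main} follows by taking $\eps=\Delta^{-1/3}$, since then
$$\frac{1}{1-\eps}=1+\frac{1}{\Delta^{1/3}-1}\qquad\text{and}\qquad\frac{\Delta}{\eps^2}=\frac{\Delta^2}{\Delta^{1/3}}\enspace.$$

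The refinements obtained by inductive counting also follow. Choosing $\eps$ so that $1/(1-\eps)=1+(2/\Delta)^{1/3}$ gives exactly the bound of Wanless and Wood~\cite{WW}, which is $\Delta^2+3\cdot2^{-2/3}\Delta^{5/3}+\mathcal{O}(\Delta^{4/3})$. And since the maximum is attained at $V(G)$, comparison with the empty set shows that there are at least $\beta^{|V(G)|}$ colourings.

The proof leaves us free to choose $v$. It also allows us to maximise over a smaller family of sets, provided that the sets in \eqref{eq:count} belong to the family. Here is an illustration for $\Delta=3$, where Theorem~\ref{thm:eps} gives the bound of $19$ recorded in \cite{Wood}. As in standard proofs of Brooks' Theorem, we keep the uncoloured vertices connected.

\begin{proposition}
\label{prop:cubic}
If $G$ has maximum degree at most $3$, then $\tc(G)\leq14$.
\end{proposition}

\begin{proof}
We may assume that $G$ is connected. Fix lists of size $14$ and a vertex $r$. Maximise $C(S)/8^{|S|}$ over the family of sets $S$ such that $r\notin S$ and $G-S$ is connected. The family contains $\varnothing$, so $C(S)>0$. For any choice of $v\notin S$, it also contains the sets $S\setminus A_P$, since $A_P$ is connected and contains $v$.

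Suppose that $S\neq V(G)\setminus\{r\}$, and let $v\neq r$ be a leaf of a spanning tree of $G-S$. Then $S\cup\{v\}$ is in the family, and $v$ has at most two neighbours in $S$. So at most $2\cdot4^j$ paths have type $(0,j)$, and at most $4^{i+j}$ have type $(i,j)$ when $i\geq1$. Now \eqref{eq:count} gives the contradiction
$$14<8+2\sum_{j\geq0}2^{-j}+\sum_{i\geq1,\,j\geq0}2^{-i-j}=14\enspace.$$
Hence $S=V(G)\setminus\{r\}$. Applying \eqref{eq:count} with $v=r$ gives $C(V(G))/C(S)\geq14-3\sum_{i,j\geq0}2^{-i-j}=2$.
\end{proof}

\section{Subdivision Proof}
\label{sec:sub}

The precolouring and the nice sets used below are taken from \cite{DJKW}. In place of the enumeration carried out there, we make an extremal choice with a perturbed version of the weight $2^{|S|}$. Let $h(m):=2^{m+1}-(3/2)^m$ for $m\geq0$. Then $2^m\leq h(m)\leq2^{m+1}$, and summing two geometric progressions gives
\begin{equation}
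\label{eq:h}
\sum_{j=0}^{m+1}h(j)=4h(m)-\tfrac12\left(\tfrac32\right)^m\leq\left(4-\tfrac14\left(\tfrac34\right)^m\right)h(m)\enspace.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Fix lists of size $5$ and let $Q:=V(H)$. The components of $G-Q$ are paths, which we call \emph{threads}. Give each $u\in Q$ a colour from its list. On each thread adjacent to $u$, delete this colour from the lists of the first $g(u)$ vertices, counted from $u$. No list loses two colours, so after discarding surplus colours every division vertex has a list of size exactly $4$.

Call a path $P$ on $2k$ vertices \emph{short} if it avoids $Q$. Call it \emph{long} if it meets $Q$ and
\begin{equation}
\label{eq:long}
k\geq200\qquad\text{and}\qquad\sum_{u\in V(P)\cap Q}g(u)\leq2k\enspace.
\end{equation}
Only short and long paths can be repetitively coloured. To see this, let $u_1,\dots,u_r$ be the vertices of $Q$ on a repetitively coloured path $P$, in order, and note that each $g(u_i)\geq200$. If $r=1$, then the colour of $u_1$ recurs $k$ steps along a thread, so $k>g(u_1)$. If $r\geq2$, then $P$ contains the thread between $u_i$ and $u_{i+1}$ for each $i<r$, so $2k\geq\sum_ig(u_i)\geq400$. In both cases \eqref{eq:long} holds.

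A set $S\subseteq V(G)\setminus Q$ is \emph{nice} if it meets each thread in a possibly empty interval. Let $C(S)$ now count the colourings of $S$ from the lists that, together with the colours on $Q$, are nonrepetitive on $G[S\cup Q]$. Define
$$w(S):=\prod_T2^{-a_T}h(m_T)\enspace,$$
where $T$ ranges over the threads, $m_T$ is the number of vertices of $T$ in $S$, and $a_T$ is the number of ends of $T$ in $S$. The factor for $T$ lies between $2^{m_T-2}$ and $2^{m_T+1}$.

Choose a nice set $S$ that maximises $C(S)/w(S)$. Since $Q$ is independent, $C(\varnothing)=1$ and so $C(S)>0$. We are done unless some thread $T$ is not contained in $S$. Let $I:=S\cap V(T)$ and $m:=|I|$, and choose $v\in V(T)\setminus I$ so that $I\cup\{v\}$ is an interval. Then $S\cup\{v\}$ is nice.

From now on, $P$ ranges over the short and long paths through $v$ in $G[S\cup Q\cup\{v\}]$, oriented so that the first half $A_P$ contains $v$. Each set $S\setminus A_P$ is nice. Otherwise, some vertex of $A_P$ lies between two vertices of $S\setminus A_P$ on a thread. Then all of $A_P$ lies between them, so $A_P\subseteq S$, which is impossible as $v\in A_P$. Inequality \eqref{eq:count} holds with $\ell=4$, because an extension that colours $P$ repetitively is still determined by its restriction to $S\setminus A_P$, the colours on $Q$ being fixed. By the choice of $S$,
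\begin{equation}
\label{eq:weights}
4\leq\frac{w(S\cup\{v\})}{w(S)}+\sum_P\frac{w(S\setminus A_P)}{w(S)}\enspace.
\end{equation}
Let $\delta:=\frac14$ if $v$ is an end of $T$, and let $\delta:=\frac14(\frac34)^m$ otherwise.

\begin{claim}
\label{cl:short}
The first term and the short paths together contribute at most $4-\delta$ to the right-hand side of \eqref{eq:weights}.
\end{claim}

\begin{proof}
A short path lies in $I\cup\{v\}$, so it starts at $v$ and is determined by its order $2k\leq m+1$. The $k-1$ vertices of $A_P\setminus\{v\}$ are internal to $P$, so none of them is an end of $T$. Thus $P$ contributes $h(m+1-k)/h(m)$. If $v$ is not an end of $T$, then the first term is $h(m+1)/h(m)$, and the claim follows from \eqref{eq:h}. If $v$ is an end of $T$, then the first term is halved. This saves at least $\frac12$, since $h(m+1)\geq h(m)$.
\end{proof}

\begin{claim}
\label{cl:long}
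The long paths contribute less than $\delta$ to the right-hand side of \eqref{eq:weights}.
\end{claim}

\begin{proof}
Let $P$ be a long path with $2k$ vertices, $r$ of which are in $Q$. By \eqref{eq:long}, we have $r\leq k/100$, and the product of the degrees of these $r$ vertices is at most $2^{k/100}$. The half $A_P$ meets at most $r+1$ threads and contains at least $k-1-r$ vertices of $S$. By the bounds on the factors of $w$,
$$\frac{w(S\setminus A_P)}{w(S)}\leq8^{r+1}\,2^{-(k-1-r)}\leq16\cdot2^{-0.96k}\enspace.$$

To count these paths, fix one of the $k$ possible positions of $v$. Grow a non-backtracking walk from $v$, first forwards and then backwards, making each choice uniformly at random and giving up if no choice is available. Each long path on $2k$ vertices with $v$ in the given position appears with probability at least $\frac12\cdot2^{-k/100}$. So there are at most $2k\cdot2^{k/100}$ long paths on $2k$ vertices through $v$, and together they contribute at most $t_k:=32k\cdot2^{-0.95k}$. Since $\frac{16}{9}\cdot2^{-0.95}<0.93$,
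$$\sum_{k\geq200}\left(\tfrac43\right)^{2k}t_k\leq\sum_{k\geq200}32k\cdot0.93^k<\tfrac14\enspace.$$
(In the second sum, the first term is less than $0.004$ and consecutive terms have ratio less than $0.94$.) This proves the claim when $v$ is an end of $T$. Otherwise, every long path traverses all of $I$ on its way from $v$ to $Q$, so $2k>m$. The total contribution is then less than $\frac14(\frac34)^m$.
\end{proof}

Claims~\ref{cl:short} and~\ref{cl:long} contradict \eqref{eq:weights}. Hence $S=V(G)\setminus Q$, and $G$ has a nonrepetitive colouring from the given lists.
\end{proof}

\section{Open problems}

The arguments above suggest three questions.

\begin{itemize}
\item The term of order $\Delta^{5/3}$ in Theorem~\ref{thm:main} arises because the sum over types has two indices. With one index, the same calculation would give order $\Delta^{3/2}$. Is there a short proof that $\tc(G)\leq\Delta^2+\mathcal{O}(\Delta^{3/2})$?

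\item How far can the bound in Proposition~\ref{prop:cubic} be lowered by using weights that depend on more than the size of $S$, as in Section~\ref{sec:sub}?

\item It is asked in \cite{DJKW} whether lists of size $4$ suffice for some subdivision of every graph. The precolouring in Section~\ref{sec:sub} would then leave lists of size $3$ on the threads. Can the recent work of Rosenfeld~\cite{Rosenfeld26} on such lists be combined with an extremal choice?
\end{itemize}

\end{document}
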